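\documentclass[10pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cnj}[thm]{Conjecture}

\title{Reciprocals of Slightly Random Binary Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ contain $0$, and let the positive integers belong to $F$ independently, the less likely outcome at $n$ having probability $\beta_n$. Cooper, Eichhorn, and O'Bryant showed that if $\inf\beta_n>0$, then the reciprocal of $F$ in $\mathbb F_2[[q]]$ almost surely has density $1/2$. We show that $\beta_n\ge C(\log\log n)/n$ suffices, and that the reciprocal is then normal. With one more factor of $\log n$, it obeys the law of the iterated logarithm. If $\beta_n\ge c/n$ for any $c>0$, the reciprocal has density $1/2$ in probability and logarithmic density $1/2$ almost surely. The exponent is best possible, and density $1/2$ can already fail almost surely when $\beta_n=C/(n\log n)$.
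\end{abstract}

\section{Introduction}\label{sec:intro}

Take any set of nonnegative integers containing $0$, such as the pentagonal numbers or just $\{0\}$. Independently for each $n\ge1$, reverse the membership of $n$ with probability $1/(100n)$, and call the result $F$. Only about $(\log N)/100$ of the integers up to $N$ have been touched. Exactly one set $\bar F\subseteq\NN:=\{0,1,2,\dots\}$ satisfies
\[
\Big(\sum_{a\in F}q^a\Big)\Big(\sum_{b\in\bar F}q^b\Big)=1\qquad\text{in }\mathbb F_2[[q]].
\]
Does $\bar F$ contain half of the integers? Would less randomness have been enough?

Following Cooper, Eichhorn, and O'Bryant~\cite{CEO}, we call $\bar F$ the \emph{reciprocal} of $F$, put $\delta(\bar F,n):=|\bar F\cap[0,n]|/(n+1)$, and write $\delta(\bar F)$ for the limit if there is one. Throughout, $f_1,f_2,\dots$ are independent random variables with values in $\{0,1\}$, and
\[
F:=\{0\}\cup\{n\colon f_n=1\},\qquad \beta_n:=\min\{\PP[f_n=0],\PP[f_n=1]\}.
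\]
The more likely value of $f_n$ may depend on $n$ in any way. Theorem~3.1 of~\cite{CEO} says that $\delta(\bar F)=1/2$ with probability $1$ if $\inf\beta_n>0$. It is a random counterpart of the open problem of showing that the partition function is odd half of the time.

Later work on reciprocals has concerned particular sets. Monsky~\cite{Mon1,Mon2} treated the squares and other theta series, Cooper and Riasanovsky~\cite{CR} the sum of divisors, and Anders~\cite{And} finite sets. We know of no earlier weakening of the hypothesis $\inf\beta_n>0$. The closest result is for real numbers. Manai~\cite{Man} proved that a polynomial of degree $d\ge2$ in $\sum f_n2^{-n}$ is almost surely normal when $\beta_n$ exceeds $n^{-(d-1)/d}$ by a suitable power of $\log n$. He suggests that the threshold for analytic maps should be near $1/n$.

We locate the threshold for reciprocals up to logarithmic factors. Call a set \emph{normal} if every binary word of length $k$ occurs in its indicator sequence with frequency $2^{-k}$, for every $k$. The conditions on $\beta_n$ below are needed only for large $n$.
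\begin{itemize}
\item If $\beta_n\ge10^5(\log\log n)/n$, then $\bar F$ is almost surely normal, so $\delta(\bar F)=1/2$ (Theorem~\ref{thm:normal}).
\item If $\beta_n\ge10^5(\log n\log\log n)/n$, then $\bar F$ almost surely obeys the law of the iterated logarithm with the same constant as a fair coin (Theorem~\ref{thm:lil}). This is the test of randomness chosen in~\cite[Conjecture~1.1]{CEO}.
\item If $\beta_n\ge c/n$ for some $c>0$, then $\delta(\bar F,n)\to1/2$ in probability, and $\bar F$ almost surely has logarithmic density $1/2$ (Theorem~\ref{thm:critical}).
\item For every $C>0$ there is an example with $\beta_n=C/(n\log n)$ in which, almost surely, $\bar F$ does not have density $1/2$ (Theorem~\ref{thm:counter}). So the divergence of $\sum\beta_n$ is not sufficient.
\end{itemize}
If $\PP[f_n=1]=n^{-\alpha}/2$ with $\alpha>1$, then $F=\bar F=\{0\}$ with positive probability. Thus the hypothesis $\inf n^\alpha\beta_n>0$ forces the conclusions of the third item if and only if $\alpha\le1$. It forces almost sure density $1/2$ for every $\alpha<1$ and for no $\alpha>1$. The case treated in~\cite{CEO} is $\alpha=0$.

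We have not been able to remove the factor $\log\log n$ from the first item, or to settle the range between $1/(n\log n)$ and $1/n$.

\begin{cnj}
If $\liminf n\beta_n>0$, then $\delta(\bar F)=1/2$ with probability $1$.
\end{cnj}

The first two items rest on the fact that the $n$th coefficient of the reciprocal is an affine function of the $f_a$ with $a>n/2$. At the rate $c/n$, all of these $f_a$ may take their likelier values with probability close to $1$. We then use the nonlinear dependence on smaller $a$, by way of a general estimate for products of signs (Theorem~\ref{thm:xor}).

The remaining sections are arranged as follows.
\begin{description}
\item[Section \ref{sec:notation}:] Fix notation and record three facts about units.
\item[Section \ref{sec:normal}:] Prove normality and the law of the iterated logarithm.
\item[Section \ref{sec:signs}:] Estimate products of signs along linear forms.
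\item[Section \ref{sec:critical}:] Treat the rate $c/n$.
\item[Section \ref{sec:counter}:] Construct the example at the rate $C/(n\log n)$.
\end{description}

\section{Notation and Basic Formulas}\label{sec:notation}

All series lie in $\mathbb F_2[[q]]$. Put $\cF:=1+\sum_{n\ge1} f_nq^n$ and $\bar\cF:=1/\cF$. A \emph{unit} is a series with constant term $1$. The \emph{exponents} of a series $\cH$ are the $n$ with $[q^n]\cH=1$. We write $\|\cH\|_N$ for the number of exponents less than $N$, and $d(\cH,N):=\|\cH\|_N/N$. For a unit $\cW=\sum w_nq^n$, set
\[
\cW^{(k)}:=\sum_n w_{2^kn}q^n,\qquad \chi_\cW(x):=(-1)^{[q^x]\cW\bar\cF},\qquad
\Delta_\cW(N):=\Big|\frac1N\sum_{0\le x<N}\chi_\cW(x)\Big|.
\]
The units $\cW$ are never random. Expanding the indicator of a word in characters shows that $\bar F$ is normal if $\Delta_\cW(N)\to0$ for every polynomial unit $\cW$. Note also that
\begin{equation}\label{eq:pair}
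\chi_\cW(x)\chi_\cW(y)=\chi_{(1+q^{y-x})\cW}(y)\qquad(x<y).
\end{equation}
As in~\cite{CEO}, integers are \emph{non-overlapping} if no two of them have a binary $1$ in the same place. Parts (i) and (iii) below are variants of the formulas in~\cite[Lemma~2.2]{CEO}.

\begin{lem}\label{lem:basic}
Let $\cA$ and $\cW$ be units.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $q^N\mid\cE$ with $N\ge1$, then $(\cA+\cE)^{-1}\equiv\cA^{-1}+\cE\cA^{-2}\pmod{q^{2N}}$.
\item For $s\in\ZZ$, we have $\|\cW\cA^{2^ks}\|_{2^kM}\ge\|\cW^{(k)}\cA^s\|_M$.
\item For $t\in\NN$ and positive integers $a_1,\dots,a_m$,
\[
(\cA+q^{a_1}+\dots+q^{a_m})^{-1-t}=\sum_jq^{j\cdot a}\cA^{-1-t-|j|}.
\]
Here $|j|=j_1+\dots+j_m$, and the sum is over those $j\in\NN^m$ for which $t,j_1,\dots,j_m$ are non-overlapping.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the geometric series. Since $\cA(q)^{2^ks}=\cA(q^{2^k})^s$, we have $[q^{2^kn}]\cW\cA^{2^ks}=[q^n]\cW^{(k)}\cA^s$, which gives (ii). In (iii), the multinomial series has coefficients $\pm(t+|j|)!/(t!\,j_1!\cdots j_m!)$. By Kummer's theorem these are odd exactly in the non-overlapping case.
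\end{proof}

\section{Normality and the iterated logarithm}\label{sec:normal}

\begin{thm}\label{thm:normal}
If $\beta_n\ge10^5(\log\log n)/n$ for all large $n$, then $\bar F$ is normal with probability $1$.
\end{thm}

\begin{thm}\label{thm:lil}
If $\beta_n\ge10^5(\log n\log\log n)/n$ for all large $n$, then with probability $1$
\[
\limsup_{n\to\infty}\frac{\big|\,|\bar F\cap[0,n]|-n/2\,\big|}{\sqrt{(n\log\log n)/2}}=1.
\]
\end{thm}

We show that every linear form in the coefficients of $\bar\cF$ that involves a large index is nearly unbiased. This is the small-bias property, familiar from the shift register construction in~\cite{AGHP}. Two lemmas are needed. For $s>0$, define
\[
Z(N,s):=\sup_\cW\EE\exp\big(-s\|\cW\bar\cF\|_N\big),
\]
the supremum being over all units. The constant term alone gives $Z(N,s)\le e^{-s}$.

\begin{lem}\label{lem:step}
Suppose that $\beta_a\ge\beta>0$ for $4M\le a<6M$. Then
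\[
Z(8M,s)\le Z(M,\beta Ms/4)+e^{-\beta M/4}+e^{-sM/8}.
\]
\end{lem}

\begin{proof}
Write $\cF=\cA+\cE$, where $\cA$ consists of the terms of degree less than $4M$, and condition on $\cA$. Put $\cH:=\cW\cA^{-2}=\sum h_yq^y$, with $h_y=0$ for $y<0$. By Lemma~\ref{lem:basic},
\[
\cW\bar\cF\equiv\cW\cA^{-1}+\cE\cH\pmod{q^{8M}},\qquad \|\cH\|_{2M}\ge u:=\|\cW^{(1)}\bar\cF\|_M,
\]
and $u$ is determined by $\cA$. Let $w:=\min\{u,\lfloor1/\beta\rfloor\}$, and let $D\subseteq[0,2M)$ consist of the $w$ smallest exponents of $\cH$.

Let $X$ contain each integer of $[0,8M)$ independently with probability $1-e^{-s}$. Then $\exp(-s\|\cW\bar\cF\|_{8M})$ is the probability over $X$ that the coefficients of $\cW\bar\cF$ vanish on $X$. We may generate the $f_a$, $4M\le a<6M$, by first putting each $a$ in a set $Y$ independently with probability $2\beta$, then tossing a fair coin for each $a\in Y$ and a suitably biased coin for each other $a$.

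Call $a\in[4M,6M)$ \emph{covered} if $a+D$ meets $X$, and in that case let $x(a)$ be the least element of the intersection. Given $X$, $Y$, and the $f_a$ with $a\notin Y$, the coefficients on $X$ are an affine function of the fair coins. The column belonging to $a$ is $(h_{x-a})_{x\in X}$. If $a$ is covered, its first nonzero entry is at $x(a)$. So the rank is at least the number $\nu$ of distinct values of $x(a)$ for covered $a\in Y$, and the coefficients vanish with probability at most $2^{-\nu}$.

Now average over $Y$. A fibre of $a\mapsto x(a)$ has some size $r\le w\le1/\beta$, and it contributes the factor $\frac12(1+(1-2\beta)^r)\le e^{-\beta r/2}$. Therefore
\[
\EE[2^{-\nu}\mid X]\le\prod_{a\text{ covered}}e^{-\beta/2}.
\]
Finner's inequality~\cite{Fin} says that $\EE\prod g_a\le\prod(\EE g_a^w)^{1/w}$ for nonnegative functions $g_a$ of independent variables, provided that each variable affects at most $w$ of them. Each $a$ is covered with probability $\pi:=1-e^{-sw}\ge\frac12\min\{1,sw\}$, so
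\[
\EE\,2^{-\nu}\le\big(1-\pi(1-e^{-\beta w/2})\big)^{2M/w}\le e^{-\pi\beta M/2}
\le\exp\Big(-\frac{\beta M}4\min\Big\{1,\,su,\,\frac s{2\beta}\Big\}\Big).
\]
Bound this by a sum of three exponentials and average over $\cA$.
\end{proof}

\begin{lem}\label{lem:bias}
Let $n$ exceed a suitable absolute constant, and suppose that $\beta_a\ge\lambda/a$ for $\sqrt n\le a\le n$. Then $|\EE\chi_\cW(n)|\le e^{-\lambda/1024}\log n$ for every unit $\cW$.
\end{lem}

\begin{proof}
We may assume that $\lambda\ge2^{14}$, since otherwise the bound exceeds $1$. Let $M_0$ be the power of $8$ in $(n/32,n/4]$, and put $s_0:=2\lambda/n$. Condition on the part $\cA$ of $\cF$ of degree at most $n/2$. By Lemma~\ref{lem:basic}(i), $[q^n]\cW\bar\cF$ is a constant plus the sum of those $f_a$, $a>n/2$, for which $n-a$ is an exponent of $\cW\cA^{-2}$. There are at least $\|\cW^{(1)}\bar\cF\|_{M_0}$ such $a$, and each has $|\EE(-1)^{f_a}|=1-2\beta_a\le e^{-s_0}$. Hence $|\EE\chi_\cW(n)|\le Z(M_0,s_0)$.

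Put $M_i:=M_0/8^i$ and $s_i:=(\lambda/32)^is_0$. Let $L$ be the largest integer with $4M_L\ge\sqrt n$, so that $\sqrt n/64<8^L\le\sqrt n$. For $1\le i\le L$ we have $s_{i-1}M_i\ge s_0M_1\ge\lambda/128$, and Lemma~\ref{lem:step} with $\beta=\lambda/(8M_i)$ gives
\[
Z(M_{i-1},s_{i-1})\le Z(M_i,s_i)+2e^{-\lambda/1024}.
\]
Finally $s_L\ge8^{3L}s_0\ge\lambda$, so $Z(M_L,s_L)\le e^{-\lambda}$. As $2L+1\le\log n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Lemma~\ref{lem:bias} gives $\EE\chi_\cW(n)=O((\log n)^{-3})$ uniformly in $\cW$. By~\eqref{eq:pair}, $\EE\Delta_\cW(N)^2=O((\log N)^{-3})$. This is summable along $N=\lfloor(1+\eps)^i\rfloor$, so $\Delta_\cW(N)\to0$ almost surely along that sequence. Between consecutive terms $\Delta_\cW$ changes by $O(\eps)$. Let $\eps\to0$, and note that there are only countably many polynomials $\cW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lil}]
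Put $S(I):=\sum_{x\in I}\chi_1(x)$ and $L:=\log\log N$. We must show that $\limsup|S([0,N))|/\sqrt{2NL}=1$. A nonempty product of distinct $\chi_1(x)$ with $\sqrt N\le x<N$ has the form $\chi_\cW(y)$, where $y$ is the largest $x$. By Lemma~\ref{lem:bias}, its mean is at most $N^{-10L}$ in absolute value for large $N$. So for intervals $I\subseteq[\sqrt N,N)$, the joint moments of the $S(I)$ of total degree at most $8L$ are within $N^{-2L}$ of those for independent fair signs. We use the Gaussian moments $\mu_k:=(2k-1)!!$, which satisfy $(2k/e)^k\le\mu_k\le\sqrt2\,(2k/e)^k$. Fix a small $\eps>0$.

For the upper bound take $k:=\lceil(1+\eps)L\rceil$. We have $\EE S(I)^{2k}\le3(2k|I|/e)^k$, so $|S([0,N))|\le\sqrt{2kN}+\sqrt N+1$ except with probability $3e^{-k}$. Every subinterval of $[(1-\eps)N,N)$ is a disjoint union of dyadic intervals, at most two of each length. The maximum of $|S|$ over these subintervals therefore has $L^{2k}$-norm
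\[
O\Big(\sum_{2^r\le\eps N}(\eps N/2^r)^{1/2k}\sqrt{k2^r}\Big)=O\big(\sqrt{\eps kN}\big).
\]
So this maximum is $O(\sqrt{\eps kN})$ except with probability $e^{-k}$. The exceptional probabilities are summable along $N=\lfloor(1+\eps)^i\rfloor$. Letting $\eps\to0$ gives the upper bound.

For the lower bound fix an integer $\theta\ge2$. Take $N=\theta^{2R}$ with $R\to\infty$, and now let $k:=\lfloor(1-\eps)\log R\rfloor$. For $R<i\le2R$ put $I_i:=[\theta^{i-1},\theta^i)$ and $Y_i:=S(I_i)/\sqrt{|I_i|}$. Uniformly, $\EE Y_i^{2l}\sim\mu_l$ for $l\le k+2$, and $\EE Y_i^{2k}Y_j^{2k}\sim\mu_k^2$ for $i\ne j$. In particular $\EE[Y_i^{2k}(Y_i^2-2k)^2]=o(k^2\mu_k)$. Let $Z_i:=Y_i^{2k}$ if $|Y_i^2-2k|\le2\eps k$, and $Z_i:=0$ otherwise. Then
\[
\EE Z_i\sim\mu_k,\qquad Z_i\le e^{(1+\eps)k}\mu_k\le R^{1-\eps^2}\mu_k.
\]
Thus $\sum Z_i$ has mean $(1+o(1))R\mu_k$ and second moment at most $(1+o(1))R^2\mu_k^2$, and it is positive with probability tending to $1$. Almost surely, then, $Y_i^2\ge2(1-3\eps)\log\log\theta^i$ for infinitely many $i$. Applying the upper bound to $S([0,\theta^{i-1}))$, we see that the upper limit is at least $\sqrt{(1-3\eps)(1-1/\theta)}-\theta^{-1/2}$. Let $\eps\to0$ and $\theta\to\infty$.
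\end{proof}

\section{Products of signs}\label{sec:signs}

Lemma~\ref{lem:basic}(iii) expresses $\chi_\cW(x)$ as a product of signs, each a function of one linear form $x-j\cdot a$. We will have very little information about these functions. In this section we show that the product is nearly unbiased once many of its factors, at independent forms, are not close to periodic. The other factors may be arbitrary, and arbitrarily numerous.

Let $J\subset\ZZ^m$ be finite. For $U\subseteq J$, let $\rk U$ be the rank of the vectors $\tilde\jmath:=(1,j)$, $j\in U$. Call $U$ \emph{independent} if $\rk U=|U|$. Any two distinct points are independent.

\begin{thm}\label{thm:xor}
For each $\eps>0$ there is a constant $C_\eps$, not depending on $m$ or $J$, with the following property. Let $\omega_j(y)$, for $j\in J$ and $y\in\ZZ$, be random signs. Suppose that $(\omega_j(y+h_0+j\cdot h))_{j,y}$ has the same law for all $h_0\in\ZZ$ and $h\in\ZZ^m$. Let $J_0\subseteq J$ be independent, and put $V_Q:=\#\{j\in J_0\colon\omega_j(0)\ne\omega_j(-Q)\}$. Then
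\[
\Big|\EE\prod_{j\in J}\omega_j(0)\Big|\le2\eps+C_\eps\liminf_{n\to\infty}\EE\,e^{-V_{n!}}.
\]
\end{thm}

\subsection{A Poisson limit}

For weights $w_j\ge0$, write $w(U):=\sum_{j\in U}w_j$. Call the weights \emph{$\rho$-spread} if $w(U)\le\rho\rk U$ for all $U\subseteq J$.

\begin{lem}\label{lem:poisson}
Let $\Omega$ be a random subset of $J$ such that $\PP[U\subseteq\Omega]=\prod_{j\in U}w_j$ for every independent $U$, where $w$ is $\rho$-spread. Along any sequence of such data (with $m$ and $J$ varying) in which $\rho\to0$ and $w(J)\to t>0$, we have $\EE(-1)^{|\Omega|}\to e^{-2t}$.
\end{lem}

\begin{proof}
Discard the points of weight $0$. We first spread out the directions of the $\tilde\jmath$ by a linear map. This is a version of the scaling of Barthe~\cite{Bar} and Forster~\cite{For}; see~\cite{DSW} for a related use. For $z\in\RR^J$ put
\[
B:=I+\sum_je^{z_j}\tilde\jmath\,\tilde\jmath^{\mathsf T},\qquad \Psi(z):=\log\det B-\frac1{2\rho}\sum_jw_jz_j.
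\]
Nonzero Gram determinants of integer vectors are at least $1$, so the Cauchy--Binet formula gives $\log\det B\ge\sum_{j\in U}z_j$ for every independent $U$. Choosing $U$ greedily among the $j$ with $z_j>0$, in decreasing order of $z_j$, we get
\[
\log\det B\ge\int_0^\infty\rk\{j\colon z_j>y\}\,dy\ge\frac1\rho\sum_jw_j\max\{z_j,0\}.
\]
Hence $\Psi(z)\ge\sum w_j|z_j|/(2\rho)$, and $\Psi$ attains a minimum. At the minimum, $e^{z_j}|B^{-1/2}\tilde\jmath|^2=w_j/(2\rho)$. The unit vectors $e_j$ in the directions $B^{-1/2}\tilde\jmath$ then satisfy $\sum w_je_je_j^{\mathsf T}=2\rho(I-B^{-1})$. So $\sum_jw_j\langle e_j,e\rangle^2\le2\rho$ for every unit vector $e$.

Let $S_k$ count the ordered independent $k$-tuples $(j_1,\dots,j_k)$ of distinct points of $\Omega$. For $k\ge2$, let $D_k$ be the sum of $\langle e_{j_1},e_{j_2}\rangle^2$ over these tuples. For small $\rho$,
\[
(w(J)-k\rho)^k\le\EE S_k\le w(J)^k,\qquad \EE D_k\le2\rho\,w(J)^{k-1}.
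\]
Thus $\EE S_k\to t^k$ and $\EE D_k\to0$. If $D_2<1$, the Gram matrix of $(e_j)_{j\in\Omega}$ is invertible. So the event $E$ that $\Omega$ is dependent has $\PP[E]\to0$.

We claim that for $r>k\ge2$,
\begin{equation}\label{eq:ui}
S_k\le\frac{S_{k+1}}{r-k}+O_{k,r}(1+D_k).
\end{equation}
If $\rk\Omega\ge r$, each independent $k$-tuple extends in at least $r-k$ ways, and this is clear. Otherwise, covering a sphere of bounded dimension splits $\Omega$ into at most $C=C(r)$ classes with $\langle e_j,e_{j'}\rangle\ge1/2$ inside each class. At most $C^k$ independent $k$-sets meet only classes of size $1$.

In any other independent $k$-set $U\subseteq\Omega$, pick a point $j$ whose class has the greatest size, say $n\ge2$. For each of the $n-1$ other points $j'$ of that class, extend $\{j,j'\}$ to an independent $k$-set $U'\subseteq U\cup\{j'\}$, and send mass $1/(n-1)$ to the triple $(U',j,j')$. The set $U$ is recovered from $U'\setminus\{j'\}$ by adding a point from a class of size at most $n$. So each triple receives mass at most $Cn/(n-1)\le2C$. There are at most $4D_k$ such triples, which proves~\eqref{eq:ui}.

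Since $r$ is arbitrary, \eqref{eq:ui} gives $\EE[S_k1_E]\to0$ for $k\ge2$. The same holds for $k=1$, because $S_1\le S_2$ on $E$. So the factorial moments of $|\Omega|(1-1_E)$ tend to $t^k$, and $|\Omega|$ converges in law to a Poisson variable of mean $t$.
\end{proof}

\subsection{Connected groups}

\begin{lem}\label{lem:connected}
For each $\eps>0$ there is a $\sigma=\sigma(\eps)$ with the following property. Let a connected Lie group $G$ act continuously and transitively on a compact manifold $X$, preserving a probability measure $\mu$. Let $(\xi_j)_{j\in J}$ be a random point of $X^J$ whose law is invariant under
\begin{equation}\label{eq:flows}
\big(\exp(\ell(j)Y)\big)_{j\in J}
\end{equation}
for every affine $\ell\colon\RR^m\to\RR$ and every $Y$ in the Lie algebra of $G$. Let $\phi_j\colon X\to[-1,1]$ be measurable, and put $v_j:=1-(\int\phi_j\,d\mu)^2$. If $\sum_{j\in J_0}v_j\ge\sigma$ for some independent $J_0$, then $|\EE\prod_{j\in J}\phi_j(\xi_j)|\le\eps$.
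\end{lem}

\begin{proof}
We may assume that $\phi_j=\pm1$. Indeed, replace $G$ by $G\times\RR$ and $X$ by $X\times\RR/\ZZ$, append independent uniform coordinates $s_j\in[0,1)$ to the $\xi_j$, and use the signs of $1+\phi_j(\xi_j)-2s_j$.

For $V\subseteq J$, let $\cG_V\subseteq G^J$ be the path-connected group generated by the elements~\eqref{eq:flows} with $\ell=0$ on $V$. If $\rk(V\cup U)=\rk V+|U|$, then $\cG_V$ projects onto $G^U$. A transitive action has at most one invariant probability measure. Taking $V=\emptyset$, we conclude that for independent $U$, the $\xi_j$ with $j\in U$ are independent and have law $\mu$.

For $\gamma\in\cG_\emptyset$, put $w_j^\gamma:=\mu\{x\colon\phi_j(\gamma_jx)\ne\phi_j(x)\}$, which is continuous in $\gamma$. We claim that if $t,\rho>0$ and $\sigma\ge3t+t/\rho$, then some $w^\gamma$ is $\rho$-spread with $w^\gamma(J)=t$.

Call $\gamma$ \emph{admissible} if $w^\gamma$ is $\rho$-spread and $w^\gamma(J)\le t$. For such $\gamma$, call $V$ \emph{tight} if $w^\gamma(V)=\rho\rk V$. Rank is submodular, so a union of tight sets is tight. Choose an admissible $\gamma$ and a tight $V$ with $|V|$ as large as possible; the identity and the empty set are one candidate. Then $\rk V\le t/\rho$. Deleting at most $\rk V$ points from $J_0$ leaves a set $U$ with $\rk(V\cup U)=\rk V+|U|$ and $\sum_{j\in U}v_j\ge3t$.

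The element of least $L^2$-norm in the closed convex hull of the translates of $\phi_j$ is $G$-invariant, so it is the constant $\int\phi_j\,d\mu$. Hence some translate differs from $\phi_j$ on a set of measure at least $v_j/3$. It follows that $w^{\gamma'}(J)\ge t$ for some $\gamma'\in\cG_V\gamma$.

Join $\gamma$ to $\gamma'$ by a path in this coset. The weights on $V$ are constant along the path. At each admissible point of the path $V$ is tight, so by maximality every tight set lies inside $V$. If no admissible point had total weight $t$, the admissible points would therefore form an open and closed subset of the path. Then $\gamma'$ would be admissible with total weight $t$, a contradiction. This proves the claim.

Fix an integer $P\ge2/\eps^2$. By Lemma~\ref{lem:poisson} and compactness, there is a $\rho>0$ such that $\EE(-1)^{|\Omega|}\le1/P$ whenever the weights in that lemma are $2\rho$-spread with total in $[P,2P^2]$. Put $\sigma:=(3+1/\rho)P^2$. For $1\le p\le P$, take $\gamma^{(p)}$ from the claim with $t=pP$, and let $\Phi_p:=\prod_j\phi_j(\gamma_j^{(p)}\xi_j)$. Each $\Phi_p$ has the same mean as $\prod\phi_j(\xi_j)$.

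For $p\ne p'$ we have $\Phi_p\Phi_{p'}=(-1)^{|\Omega|}$, where $\Omega$ is the set of $j$ at which the two factors differ. Whether $j\in\Omega$ depends only on $\xi_j$. By the triangle inequality, the weights of $\Omega$ are $2\rho$-spread with total in $[P,2P^2]$. Therefore
\[
\Big(\EE\prod_j\phi_j(\xi_j)\Big)^2\le\EE\Big(\frac1P\sum_p\Phi_p\Big)^2\le\frac2P\le\eps^2.\qedhere
\]
\end{proof}

\subsection{Reduction to nilsystems}

A \emph{nilsystem} is a compact quotient $X=G/\Gamma$ of a nilpotent Lie group by a discrete subgroup, with Haar measure and the translation by some $b\in G$. Write $G^0$ for the identity component of $G$. We quote four facts.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item (Host and Kra~\cite{HK}.) An invertible ergodic system $(\nu,T)$ has a factor $\mathcal Z$ that is an inverse limit of ergodic nilsystems, with the following property. For bounded $g_j$ and distinct integers $c_j$, the limit $\lim_R\frac1R\sum_{r\le R}\int\prod_jg_j\circ T^{c_jr}\,d\nu$ exists, and it is unchanged if each $g_j$ is replaced by $\EE[g_j\mid\mathcal Z]$.
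\item (See~\cite[Proposition~2.1]{Fra}.) An ergodic nilsystem has finitely many connected components. If $Q\ge1$ is a multiple of their number, each component is an ergodic nilsystem under $b^Q$.
\item (Leibman~\cite{Lei}.) For a polynomial map $p\colon\ZZ^d\to G$, a point $x\in X$, and a continuous $\phi$, the averages of $\phi(p(n)x)$ converge along every F{\o}lner sequence, to a limit independent of the sequence.
\item (Ziegler~\cite{Zie}, in the generality of~\cite[Section~5]{BHK}.) In an ergodic nilsystem, fix integers $c_j$, and average over $r\le R$ the images of Haar measure under $x\mapsto(b^{c_jr}x)_j$. The limit as $R\to\infty$ is a coordinate projection of the Haar measure on a Hall--Petresco nilmanifold. In particular, it is invariant under $(\gamma)_j$ and $(\gamma^{c_j})_j$ for every $\gamma\in G^0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:xor}]
Put $C_\eps:=e^{\sigma(\eps)}$. Let $T$ shift all the sequences $\omega_j$ by one step, and put $g_j(\omega):=\omega_j(0)$. For an ergodic component $\nu$ of the law of $\omega$ under $T$, define
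\[
\Lambda_\nu(Q):=\limsup_{H\to\infty}\,\limsup_{R\to\infty}\Big|\frac1{H^mR}\sum_{h\in[1,H]^m}\sum_{r\le R}\int\prod_jg_j\circ T^{Qr\,j\cdot h}\,d\nu\Big|.
\]
By the invariance hypothesis and Fatou's lemma, $|\EE\prod\omega_j(0)|$ is at most the average of $\Lambda_\nu(Q)$ over $\nu$, for every $Q$. By dominated convergence, it is enough to show for each $\nu$ that
\begin{equation}\label{eq:erg}
\Lambda_\nu(Q)\le2\eps+C_\eps\int e^{-V_Q}\,d\nu\qquad\text{for $Q=n!$ and all large $n$.}
\end{equation}

The numbers $j\cdot h$ are distinct for all $h$ outside finitely many hyperplanes. So by (a), at a cost of $\eps$, we may replace each $g_j$ by its conditional expectation $\phi_j$ on a nilsystem factor that does not depend on $Q$. Take $Q$ as in (b). Let $X=G/\Gamma$ be a connected component, on which $T^Q$ acts as an ergodic translation $b$. The group $G^0$ is transitive on $X$.

Let $\lambda_{r,h}$ be the image of the Haar measure of $X$ under $x\mapsto(b^{r\,j\cdot h}x)_j$. By (c), applied on $X^J$, its averages along all F{\o}lner sequences in $\ZZ^{1+m}$ have the same weak limit $\lambda$. Let $\lambda_h$ be the limit of the averages over $r$ alone. Letting $R$ grow quickly, we see that $\lambda$ is the limit of the averages of $\lambda_h$ over any cubes whose sides tend to infinity.

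By (d), $\lambda$ is invariant under $(\exp Y)_j$, and $\lambda_h$ is invariant under $(\exp(H^{-2}(j\cdot h)Y))_j$. Fix $u\in\ZZ^m$. For $h$ in the cube $H^2u+[1,H]^m$, the latter element tends uniformly to $(\exp((j\cdot u)Y))_j$ as $H\to\infty$. So $\lambda$ is invariant under this element too. Composing such elements, we find that $\lambda$ is invariant under all of~\eqref{eq:flows}.

Lemma~\ref{lem:connected}, applied to $G^0$, now gives
\[
\Big|\int\prod_j\phi_j(\xi_j)\,d\lambda\Big|\le\eps+C_\eps\exp\Big(-\sum_{j\in J_0}v_j\Big),\qquad v_j=1-\EE_\nu[g_j\mid X]^2,
\]
where we regard $X$ as a $T^Q$-invariant event. (If $\sum v_j<\sigma(\eps)$, the inequality is trivial.) All of our measures have Haar marginals, so weak convergence extends to products of bounded measurable functions. The integral on the left is therefore the limiting average on the component $X$.

The indicator of $\omega_j(0)\ne\omega_j(-Q)$ equals $1-\frac14(g_j+g_j\circ T^{-Q})^2$, whose conditional mean on $X$ is at most $v_j$. By Jensen's inequality, $\exp(-\sum_{J_0}v_j)\le\EE_\nu[e^{-V_Q}\mid X]$. Averaging over the components proves~\eqref{eq:erg}.
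\end{proof}

\section{The critical exponent}\label{sec:critical}

\begin{thm}\label{thm:critical}
Suppose that $\liminf n\beta_n>0$. For every polynomial unit $\cW$, we have $\EE\Delta_\cW(N)\to0$, and $\sum_{N\le X}\Delta_\cW(N)/N=o(\log X)$ with probability $1$. In particular, $\delta(\bar F,n)\to1/2$ in probability, and with probability $1$
\[
\lim_{X\to\infty}\frac1{\log X}\sum_{n\in\bar F,\ 1\le n\le X}\frac1n=\frac12.
\]
\end{thm}

Fix $c>0$ and $n_0$ with $\beta_n\ge2c/n$ for $n\ge n_0$. A Poisson variable $P$ of mean $2c/n$ has $\EE(-1)^P=e^{-4c/n}\ge|\EE(-1)^{f_n}|$. We may therefore realize $f_n$, for $n\ge n_0$, as the sum modulo $2$ of such a variable and an independent bit. Half of this Poisson mass will be held in reserve.

Call a random unit \emph{noisy from $M$} if it has the form $\cA_0+\sum_{n\ge M}P_nq^n$, where the $P_n$ are Poisson with mean $c/n$, independent of each other and of the random unit $\cA_0$. Such a unit is also noisy from every larger integer. We need three lemmas. The first two show that certain negative powers of a noisy unit are unlikely to be thin.

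\begin{lem}\label{lem:growth}
There are integers $k,R\ge2$ and $M_0\ge n_0$, and a number $\eta_0>0$, with the following property. Let $\cA$ be noisy from $M\ge M_0$, let $\cW$ be a unit, and let $t\in\NN$ have at most two binary $1$s. Put $\cW':=\cW^{(k)}$ and $t':=\lfloor t/2^k\rfloor$. Conditionally on $\cA\bmod q^M$, with probability at least $3/4$,
\[
d(\cW\cA^{-1-t},RM)\ge\min\big\{\eta_0,\ R\,d(\cW'\cA^{-1-t'},M)\big\}.
\]
\end{lem}

\begin{proof}
Choose an integer $K\ge3$ such that a Poisson variable of mean $c\log K$ is at least $5$ with probability at least $7/8$. Choose $k$ so that $R:=2^{k+1}K$ satisfies $5^{k-2}\ge2R^2$. Put $M_0:=\max\{n_0,32R^{10}\}$, $\eta_0:=1/(128R^{11})$, and $L:=\lfloor M/(32R^{10})\rfloor$. Let $u:=\|\cW'\cA^{-1-t'}\|_M$. It is enough to find $\min\{L/2,R^2u\}$ exponents of $\cW\cA^{-1-t}$ below $RM$.

The Poisson points in $[M,KM)$ can be generated by choosing their number and then placing them independently. With probability at least $7/8$ there are five or more. In that case let $a_1,\dots,a_5$ be the first five, write $\cA=\cA_1+\sum_{i\le5}q^{a_i}$, and condition on $\cA_1$. The $a_i$ are independent, and each takes any given value with probability at most $1/M$. By Lemma~\ref{lem:basic}(iii),
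\begin{equation}\label{eq:five}
\cW\cA^{-1-t}\equiv\sum_{j\in J}q^{j\cdot a}\cU_j\pmod{q^{RM}},\qquad\cU_j:=\cW\cA_1^{-1-t-|j|},
\end{equation}
where $J$ consists of the $j\in[0,R)^5$ with $t,j_1,\dots,j_5$ non-overlapping.

Let $J^*$ consist of the $j\in J$ with $(t\bmod2^k)+|j|=2^k-1$. Then $|J^*|\ge5^{k-2}\ge2R^2$. For $j\in J^*$ we have $1+t+|j|=2^k(1+t')$, so $\|\cU_j\|_{2^kM}\ge u$ by Lemma~\ref{lem:basic}(ii). Let $D_j$ consist of the $L$ smallest exponents of $\cU_j$, or all of them if there are fewer. For $j\in J^*$, let $D_j^*$ consist of the smallest $\min\{u,L\}$ exponents, and note that $j\cdot a+D_j^*\subseteq[0,RM)$.

Call $y\in D_j$ \emph{blocked} if $j\cdot a+y\in j'\cdot a+D_{j'}$ for some $j'\ne j$. This has probability at most $R^5L/M\le1/(32R^5)$. By Markov's inequality and a union bound, with probability at least $7/8$ none of the sets $D_j$, $D_j^*$ has more than half of its elements blocked. Assume this.

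Suppose that $j\cdot a+\max D_j<RM$ for some $j$ with $|D_j|=L$, and choose such a $j$ making this number least. Up to that number, the exponents of each $q^{j'\cdot a}\cU_{j'}$ lie in $j'\cdot a+D_{j'}$. So the unblocked elements of $D_j$ give at least $L/2$ exponents in~\eqref{eq:five}. If there is no such $j$, the same description of the exponents holds throughout $[0,RM)$. The unblocked elements of the sets $D_j^*$ then give at least $R^2\min\{u,L\}$ distinct exponents.
\end{proof}

\begin{lem}\label{lem:tails}
Let $l\in\NN$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $\cA$ is noisy from $M\ge M_0$, then almost surely the set of $i$ with $d(\cA^{-1},R^iM)<\eta_0R^{-l}$ has upper density at most $2^{-l-1}$.
\item Fix $\eta>0$, a polynomial unit $\cW$, and $t\in\NN$ with at most two binary $1$s. Then
\[
p_{\cW,t}(l):=\limsup_{i\to\infty}\ \sup_{M,\cA}\ \PP\big[d(\cW\cA^{-1-t},R^iM)<\eta_0R^{-l}\big]\le2^{-l-1}.
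\]
The supremum is over $M\ge M_0$ and those $\cA$, noisy from $M$, that always satisfy $d(\cA^{-1},M)\ge\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l_i$ be the least $l\in\NN$ with $d(\cA^{-1},R^iM)\ge\eta_0R^{-l}$. Always $l_{i+1}\le l_i+1$. By Lemma~\ref{lem:growth}, $l_{i+1}\le\max\{l_i-1,0\}$ with conditional probability at least $3/4$. So $(l_i)$ can be coupled to lie below the walk on $\NN$ that steps up with probability $1/4$, and otherwise steps down or stays at $0$. In its stationary law, this walk exceeds $l$ with probability $3^{-l-1}$. This proves (i). It also proves (ii) for $(\cW,t)=(1,0)$, since $l_0$ is bounded in terms of $\eta$.

For any other pair, $\deg\cW'+t'<\deg\cW+t$. Lemma~\ref{lem:growth} and the inequality $d(\cH,RN)\ge d(\cH,N)/R$ give
\[
p_{\cW,t}(l)\le p_{\cW',t'}(l+1)+\tfrac14\,p_{\cW,t}(l-1).
\]
The bound in (ii) is trivial for $l=-1$. It follows in general by induction on $\deg\cW+t$ and then on $l$.
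\end{proof}

\begin{lem}\label{lem:key}
For every polynomial unit $\cW$ and all $\eta,\eps>0$, there is a $K$ such that $\EE[\Delta_\cW(N)\mid\cF\bmod q^M]\le\eps$ whenever $M\ge M_0$, $N\ge KM$, and $d(\bar\cF,M)\ge\eta$.
\end{lem}

\begin{proof}
Consider any sequence of choices of $M\ge M_0$, $N$, and $\cF\bmod q^M$, with $d(\bar\cF,M)\ge\eta$ and $N/M\to\infty$. All expectations below are conditional on $\cF\bmod q^M$. We will show that
\begin{equation}\label{eq:goal}
\EE\chi_\cW(x)\to0\qquad\text{for $x$ uniform in $[N,2N)$ and independent of $\cF$,}
\end{equation}
for every polynomial unit $\cW$. This is enough. Splitting $[0,N)$ dyadically gives the same statement for $x$ uniform in $[0,N)$. For that $x$, the Cauchy--Schwarz inequality and~\eqref{eq:pair} give, for each $H$,
\[
\EE\Delta_\cW(N)^2\le\frac1{H^2}\sum_{0\le h,h'<H}\EE[\chi_\cW(x+h)\chi_\cW(x+h')]+O(H/N)=\frac1H+o(1).
\]

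Fix a large $P$. For $1\le i\le P$ let $t_i:=2^{2^{i+1}}+1$. These Fermat numbers are pairwise coprime, and each has two binary $1$s. The intervals $I_i:=[N/(2t_i),2N/t_i]$ are disjoint, and eventually they lie above $M$. At each $n\in I_i$, split off from the reserve a Poisson variable of mean $ct_i/(2N)\le c/n$. This writes
\[
\cF=\cA+q^{a_1}+\dots+q^{a_m},
\]
where $\cA$ is noisy from $M$, agrees with $\cF$ modulo $q^M$, and is independent of the points $a_r$. The number $m_i$ of points in $I_i$ is Poisson, with mean tending to $3c/4$. Given $(m_i)$, the points are independent and uniform in their intervals.

Condition on $(m_i)$, and let $J$ consist of the non-overlapping $j\in[0,4t_P]^m$. Put
\[
\omega_j(y):=(-1)^{[q^{x-j\cdot a+y}]\cW\cA^{-1-|j|}},
\]
where coefficients of negative powers are $0$. A vector $j$ with a coordinate above $4t_P$ has $j\cdot a>2N$, so Lemma~\ref{lem:basic}(iii) gives $\chi_\cW(x)=\prod_{j\in J}\omega_j(0)$. For each point $a_r\in I_i$, take $t_i$ times the $r$th coordinate vector. These vectors form an independent set $J_0\subseteq J$.

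Every subsequence has a further subsequence along which the law of $\omega$ converges, for each value of $(m_i)$. The limit laws satisfy the hypothesis of Theorem~\ref{thm:xor}, because $x$ and the $a_r$ are independent and uniform in intervals whose lengths tend to infinity. Applying that theorem and averaging over $(m_i)$ with Fatou's lemma, we obtain for every $\eps>0$
\begin{equation}\label{eq:reduce}
\limsup|\EE\chi_\cW(x)|\le2\eps+C_\eps\sup_{Q\ge1}\,\limsup\EE\,e^{-V_Q}.
\end{equation}
Here $V_Q$ counts the points $a_r\in I_i$, over all $i$, for which $x-t_ia_r$ is an exponent of $\cH_i:=(1+q^Q)\cW\cA^{-1-t_i}$.

Fix $Q$. Let $\psi_i(x)\in[0,1]$ be $t_i/N$ times the number of exponents $y<N/2$ of $\cH_i$ with $y\equiv x\pmod{t_i}$. Each such $y$ has $(x-y)/t_i\in I_i$. So given $\cA$ and $x$, the variable $V_Q$ is Poisson with mean at least $\frac c2\sum_i\psi_i(x)$. With $c_1:=1-e^{-c/4}$, this yields
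\[
\EE[e^{-V_Q}\mid\cA,x]\le\exp\Big(-\frac c4\sum_i\psi_i(x)\Big)\le\prod_i\big(1-c_1\psi_i(x)\big).
\]

The mean of $\psi_i$ over the residues modulo $t_i$ is $\|\cH_i\|_{N/2}/N$. Fix $l$ and put $\eta_1:=\eta_0R^{-l-1}/2$. Apply Lemma~\ref{lem:tails}(ii) at the largest scale $R^sM\le N/2$. It shows that this mean is less than $\eta_1$ with probability at most $2^{-l-1}+o(1)$. Hence at least half of the $P$ means are at least $\eta_1$, except with probability $2^{-l}+o(1)$. The residues of $x$ modulo the $t_i$ are asymptotically independent and uniform. Therefore
\[
\limsup\EE\,e^{-V_Q}\le2^{-l}+(1-c_1\eta_1)^{P/2}
\]
for every $Q$. The constant $C_\eps$ does not depend on $P$. In~\eqref{eq:reduce} we may thus let $P\to\infty$, then $l\to\infty$, and then $\eps\to0$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Lemma~\ref{lem:key} with $M=M_0$ and $\eta=1/M_0$ gives $\EE\Delta_\cW(N)\to0$.

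For the almost sure statement, put $M_i:=R^iM_0$ and $D_i:=\sum_{M_i\le N<M_{i+1}}\Delta_\cW(N)/N$, so that $0\le D_i\le R$. Fix $\eps$ and $l$. Take $K$ from Lemma~\ref{lem:key} with $\eta=\eta_0R^{-l}$, and choose $s$ with $R^s\ge K$. Then $D_i':=\EE[D_{i+s}\mid\cF\bmod q^{M_i}]$ is at most $R\eps$ unless $d(\bar\cF,M_i)<\eta$. As $i$ runs through a residue class modulo $s+1$, the $D_{i+s}-D_i'$ are bounded martingale differences, so their averages tend to $0$ almost surely. By Lemma~\ref{lem:tails}(i),
\[
\limsup_{I\to\infty}\frac1I\sum_{i\le I}D_i\le R(\eps+2^{-l-1})
\]
almost surely. Since $\eps$ and $l$ are arbitrary, $\sum_{N\le X}\Delta_\cW(N)/N=o(\log X)$. The statements about density follow on taking $\cW=1$ and summing by parts.
\end{proof}

\section{Divergence is not enough}\label{sec:counter}

At the rate $C/(n\log n)$, the likely values of $\cF\bmod q^B$ number only a power of $B$. That is few enough to be handled all at once by the Chinese remainder theorem.

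\begin{thm}\label{thm:counter}
For every $C>0$ there are independent $f_n$, with $\beta_n=\min\{1/2,C/(n\log n)\}$ for $n\ge2$, such that almost surely $\bar F\cap[3N/2,2N)=\emptyset$ for infinitely many $N$. In particular, with probability $1$ the set $\bar F$ does not have density $1/2$. Moreover, $\delta(\bar F,n)$ does not tend to $1/2$ in probability.
\end{thm}

\begin{proof}
Let $\cE$ have each $n\ge2$ as an exponent independently, with the stated probability $\beta_n$. We take $\cF=\cA+\cE$, where the nonrandom unit $\cA$ is built in stages, starting from $\cA\equiv1\pmod{q^2}$.

Suppose that $\cA\bmod q^M$ has been chosen, and take a large integer $B\ge2^M$. Let $S$ be the set of polynomials $e$ of degree less than $B$, with $e(0)=0$, whose exponents in $[M,B)$ have product at most $B^{2C}$. Since $\sum_{2\le n<B}\beta_n\log n\le C\log B$, Markov's inequality shows that $\cE\bmod q^B$ lies in $S$ with probability at least $1/2$. At most $Y^2\prod_{n\ge2}(1+n^{-2})\le2Y^2$ sets of integers $n\ge2$ have product at most $Y$. Thus $|S|\le2B^{4C+1}$.

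Let $\cV$ be the product of $e+e'$ over all pairs of distinct elements of $S$, with all factors of $q$ removed. Choose a polynomial $\cU$ of degree less than $M+\deg\cV$ with
\[
\cU\equiv\cA\cV\pmod{q^M},\qquad\cU\equiv1\pmod\cV.
\]
The polynomials $\cP_e:=\cU+e\cV$, for $e\in S$, are coprime to $q\cV$. They are also pairwise coprime, because a common irreducible factor of $\cP_e$ and $\cP_{e'}$ divides $(e+e')\cV$ and hence divides $q\cV$.

For a suitable integer $K=K(C)\ge2$, the number $N:=B^K$ satisfies $2\deg\cV+2\sum_e\deg\cP_e<N/2$. Choose a polynomial $\cH$ of degree less than $2\sum_e\deg\cP_e$ such that
\[
q^N\cH\cV\equiv\cP_e\pmod{\cP_e^2}\qquad\text{for every }e\in S.
\]
Extend $\cA$ by declaring $\cA\equiv\cU/\cV+q^N\cH\pmod{q^{2N}}$. The next stage begins with $M=2N$.

If $\cE\equiv e\pmod{q^{2N}}$ for some $e\in S$, then Lemma~\ref{lem:basic}(i) gives
\[
\bar\cF\equiv\Big(\frac{\cP_e}\cV+q^N\cH\Big)^{-1}\equiv\cV\cdot\frac{\cP_e+q^N\cH\cV}{\cP_e^2}\pmod{q^{2N}}.
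\]
The right side is a polynomial of degree less than $3N/2$, so $\bar F$ misses $[3N/2,2N)$. For large $B$, the event that $\cE\bmod q^{2N}$ lies in $S$ has probability at least
\[
\frac12\prod_{B\le n<2N}(1-\beta_n)\ge\frac14K^{-2C}.
\]
It depends only on the coefficients of $\cE$ in $[M,2N)$, so the events from different stages are independent. By the Borel--Cantelli lemma, infinitely many of them occur almost surely.

On each of these events, $\delta(\bar F,2N-1)=\frac34\,\delta(\bar F,\lfloor3N/2\rfloor)+O(1/N)$. The two relative densities cannot then both be close to $1/2$, which gives the remaining assertions.
\end{proof}

\end{document}
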